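# Total Correctness and Near-Optimal Proofs for Generic Authenticated Data Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Authentikit library turns ordinary functional programs into provers and verifiers for authenticated data structures. Gregersen, Agarwal, and Tassarotti proved it secure and correct for all well-typed clients. Their correctness theorem assumes that the prover terminates without computing a hash collision, and they reach minimal Merkle proofs only through hand-written code. We remove both assumptions, extend the theorems to authenticated inputs and outputs, and establish them for an implementation that emits pruned proofs for every client. We then bound what any other implementation could save in the random oracle model. With the same digests, our proofs for batch retrieval are optimal up to a factor $1+o(1)$ and one digest. With arbitrary digests and any deterministic, adaptive verifier making polynomially many queries, retrieval from $n$ entries at security level $\kappa$ needs proofs of $\Omega(\kappa\log n/\log\kappa)$ bits. The library uses $O(\kappa\log n)$.

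## 1 Introduction

With an *authenticated data structure* (ADS), a verifier that holds only a short digest of some data can delegate operations on it to an untrusted prover. The standard example is the Merkle tree [13], where a lookup is certified by the digests of the siblings along its path.

Miller et al. [14] showed that a compiler can derive the prover and the verifier from one annotated program. Atkey [1] obtained the same effect with a library, Authentikit. A *client* is written against an abstract interface and linked with a prover, a verifier, or an *ideal* implementation that does no authentication. Gregersen, Agarwal, and Tassarotti [6] proved two theorems about every well-typed client with a primitive result type.

- **Security.** A value returned by a collision-free run of the verifier is also returned by the ideal.
- **Correctness.** If a collision-free run of the prover returns a proof and a value, then the verifier accepts that proof, and both it and the ideal return that value.

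These results leave three gaps. First, correctness is conditional. It does not promise that the prover terminates when the ideal does, and it says nothing once a collision occurs. Miller et al. have an unconditional theorem for their unoptimized calculus, but it fails when repeated proof items are cached by digest [6, §§5–6].

Second, the generated proofs contain digests that the verifier could recompute. The compiler optimization of [14] for removing them has no correctness proof, and [6, §7] removes them for one operation by verifying hand-written code.

Third, the results do not say how much more could be saved, either by hand-written code or by a different kind of digest.

This paper addresses all three. We implement Authentikit so that the proof is the part of the input that the client read, with equal subtrees shared (§2). Proofs of this kind are used in practice, notably in Irmin [10]. We prove them sound for arbitrary higher-order, stateful, polymorphic clients by a simulation that preserves both termination and divergence (§3). The results are as follows.

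- The verifier can be misled, or made to loop when the ideal does not, only by a second preimage of a node of the input (§4).
- Correctness is total and holds for every hash function. The proof lists each subtree at most once, and gives no digest for a subtree that it opens (§5). The same argument removes the termination and collision hypotheses from correctness of the original, unoptimized implementation.
- For batch retrieval, hand-written code that uses the same digests can save only lower-order terms (§6).
- For retrieval from large arrays, no perfectly correct random-oracle scheme with an efficient deterministic verifier can save more than a factor $O(\log\kappa)$ (§7).

The last result takes the most work, since it assumes nothing about the structure of digests or proofs. We do not know whether its factor $\log\kappa$ can be removed. Unlike those of [6], our proofs are not mechanized.

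## 2 Background

### 2.1 Authentikit

The interface has abstract type constructors `auth`, `m`, and `evi`, and four main operations.

```ocaml
val return : 'a -> 'a m
val bind   : 'a m -> ('a -> 'b m) -> 'b m
val auth   : 'a evi -> 'a -> 'a auth
val unauth : 'a evi -> 'a auth -> 'a m
```

A value of type `'a evi` is evidence that `'a` can be serialized. Combinators build evidence for strings, integers, products, sums, recursive types, and authenticated types. The ideal implementation takes `'a auth = 'a` and `'a m = unit -> 'a`.

```ocaml
let return a () = a          let auth _ a = a
let bind c f () = f (c ()) ()    let unauth _ a () = a
```

### 2.2 Language, Data, and Digests

We work in the call-by-value language $F^{\mathsf{ref}}_{\omega,\mu}$ of [6]. It has higher-kinded polymorphism, existential and iso-recursive types, higher-order references, and a hash primitive. Primitive operators act on base types, and we regard $\mathsf{fold}\ v$ as a value. Evaluation is deterministic up to the names of locations. Strings are bit strings, and until §6, $\mathsf{hash}$ is an arbitrary function with $\lambda$-bit outputs.

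*Data types* are closed types built from base types with $\times$, $+$, $\mu$, and $\mathsf{auth}$. Their elements are the *data*

$$w ::= \text{base value}\mid (w,w)\mid \mathsf{inl}\ w\mid \mathsf{inr}\ w\mid \mathsf{fold}\ w\mid \langle w\rangle .$$

The box $\langle w\rangle$ has type $\mathsf{auth}\ \rho$ when $w$ has type $\rho$. We call boxes *trees* and compare them structurally. Erasing all boxes from $w$ gives an ordinary value $|w|$, which together with the type determines $w$.

The *children* of $w$ are its outermost boxes $u_1,\dots,u_k$. Its *label* $\operatorname{lab}(w)$ is a prefix-free structural encoding of $w$ with each child replaced by a placeholder. In this encoding a string of length $l$ takes $l+O(\log (l+2))$ bits. Serializations and digests are defined by

$$\operatorname{ser}(w)=\operatorname{lab}(w)\,\|\,\operatorname{dg}(u_1)\,\|\cdots\|\,\operatorname{dg}(u_k),\qquad \operatorname{dg}(\langle w\rangle)=\mathsf{hash}(\operatorname{ser}(w)).$$

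When we speak of the label, children, or serialization of a *tree* $\langle w\rangle$, we mean those of its contents $w$.

A *client* is a closed term

$$e:\forall\,\mathsf{auth},\mathsf m.\ \mathsf{Authentikit}\ \mathsf{auth}\ \mathsf m\to\mathsf{auth}\ \sigma\to\mathsf m\ \tau,$$

where $\sigma$ and $\tau$ are data types. An *input* is a tree $t$ of type $\mathsf{auth}\ \sigma$. We say that *the ideal returns* $w$ if running $e$ with the ideal implementation on $|t|$ yields $|w|$.

The verifier starts from $\operatorname{dg}(t)$ and should output $\operatorname{ser}(w)$. This output contains the digests of any trees in the result, so operations can be chained. The clients in the main theorems of [6] are those that ignore their input and have a primitive $\tau$.

### 2.3 A Pruning Implementation

The prover and verifier share the following code.

```ocaml
type node = { dg : string; id : int; body : (string * node list) option }
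type 'a auth = node
type 'a m    = unit -> 'a option

let return a ()    = Some a
let bind c f ()    = match c () with None -> None | Some a -> f a ()
let auth ev a      = mk (flat ev a)
let unauth ev n () = note n;
  match n.body with None -> None | Some b -> unflat ev b
```

The evidence combinators build the structural printer and parser for labels. Thus `flat` splits a value into its label and child nodes, and `unflat` reassembles it. The function `mk` makes a node with the given body, whose digest is the hash of the label followed by the children's digests. A node without a body is a *stub*.

**Prover implementation.** The prover's `mk` uses hash-consing. It looks up the label and the children's *identifiers* in a table, and creates a node with a fresh identifier only if there is no entry. By induction on height, each tree built so far has one *canonical node*, and different trees have different identifiers. This holds even when digests collide. The function `note` records the identifier of its argument, marking that tree as *read*.

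The prover runs the client on the canonical node of $t$, starting with no tree marked. Let $O$ be the set of trees reachable from $t$ along a path on which every tree, including both ends, was read. Let $F$ be the set of children of members of $O$ that are not in $O$.

If $O$ is empty, the proof is empty and we put $F=\{t\}$. Otherwise the prover traverses $t$ depth first and writes one record per visit.

| Visit to $u$ | Record |
|---|---|
| first visit, $u\in O$ | `0`, then $\operatorname{lab}(u)$, then the records of its children |
| first visit, $u\in F$ | `10`, then $\operatorname{dg}(u)$ |
| later visit | `11`, then the index of $u$ among the trees completed so far |

The index exists because no tree is a proper subtree of itself.

**Verifier implementation.** The verifier ignores identifiers, and its `note` does nothing. Given a digest $h$ and a proof $\pi$, it first *decodes* $\pi$. The three kinds of record are handled by calling `mk`, making a stub, and reusing an earlier node. The empty proof decodes to a stub with digest $h$.

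The verifier rejects if $\pi$ is malformed or the root's digest is not $h$. Otherwise it runs the client on the root, rejects on `None`, and outputs the serialization of the result on `Some`.

Client code therefore never runs on unchecked data. The cost is memory: this verifier keeps the decoded proof and the nodes it builds, whereas the original one keeps only digests.

## 3 Symbolic Execution of Clients

We compare all implementations with one machine in which the library operations are uninterpreted.

Extend the language with type constants $\mathsf{auth}$, $\mathsf m$, $\mathsf{evi}$ and two new forms of closed value. One is the box $\langle w\rangle$. The other is $\mathit{op}(\bar v)$, an interface operation together with the arguments it has received so far, typed according to the interface. Applying $\mathit{op}(\bar v)$ to a value or a type takes one step, which records the new argument. The only exception is that supplying the last argument of `auth` takes the step $\mathsf{auth}(E)\ w\to\langle w\rangle$.

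A machine state consists of a heap, a stack of continuations, and a term of some type $\mathsf m\ \rho$. The initial term applies $e$ to the package of uninterpreted operations and to $t$. There are three transitions.

1. A term that is not a value takes a reduction step.
2. At $\mathsf{bind}(c,f)$, push $f$ and continue with $c$.
3. At $\mathsf{return}(v)$ or $\mathsf{unauth}(E,\langle v\rangle)$, pop a continuation $f$ and continue with $f\ v$. If the stack is empty, halt with $v$. In the second case the machine *reads* $\langle v\rangle$.

**Lemma 3.1.** *The machine either diverges or halts with a datum of type $\tau$. Whenever it boxes or reads $w$ using evidence $E$, the value $w$ is a datum of the shape that $E$ describes.*

*Proof.* We use progress and preservation for $F_\omega$ with references and iso-recursive types: a closed well-typed term with a well-typed heap is a value or can step, and steps preserve typing [16, 19]. The standard proof uses the fact that equivalent types have the same head constant and equivalent arguments. Adding type constants preserves this fact.

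The canonical forms at $\mathsf{auth}\ \rho$ are boxes. Those at $\mathsf{evi}\ \rho$ are fully applied evidence combinators. Those at $\mathsf m\ \rho$ are fully applied instances of `return`, `bind`, and `unauth`. By induction on a closed value $E:\mathsf{evi}\ \rho$, every closed value of type $\rho$ is a datum of shape $E$.

Hence the new reductions are enabled when needed and preserve types. Transitions 2 and 3 cover all values of type $\mathsf m\ \rho$. They preserve the invariant that the stack is a composable sequence of continuations from $\rho$ to $\tau$. ∎

A *representation* is a relation $\mathcal R$ between nodes and trees such that, whenever $n\mathrel{\mathcal R}u$:

- the digest of $n$ is $\operatorname{dg}(u)$;
- if $n$ has a body, it consists of $\operatorname{lab}(u)$ and nodes that $\mathcal R$ relates to the children of $u$, in order.

Close $\mathcal R$ under the verifier's `mk`, by relating $\mathtt{mk}(\operatorname{lab}(u),\bar n)$ to $u$ whenever $\bar n$ is related to the children of $u$. The result $\mathcal R^*$ is again a representation, and it has no new pairs involving stubs.

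For each implementation we define when a concrete term *realizes* a symbolic one. The two must have the same syntax except at the new value forms.

- A box $u$ is realized by $|u|$ in the ideal, by its canonical node in the prover, and by any $n$ with $n\mathrel{\mathcal R^*}u$ in the verifier.
- The value $\mathit{op}(\bar v)$ is realized by the result of applying the implementation of $\mathit{op}$ to realizations of $\bar v$. These applications only build closures or evidence, so they terminate and have no effects.

**Lemma 3.2 (Simulation).** *If the machine diverges, so do the ideal and the prover. If it halts with $w$, their computations return realizations of $w$, and the prover marks exactly the trees that the machine read.*

*If $n\mathrel{\mathcal R}t$ for a representation $\mathcal R$, then the verifier's computation on $n$ likewise diverges or returns a realization of $w$, except that it may return `None`. It returns `None` only if the machine reads a tree that $\mathcal R$ relates to a stub.*

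*Proof.* Relate a machine state with term $e_0$ to the concrete term $K[e_0'\ ()]$, where $e_0'$ realizes $e_0$. The context $K$ has one frame for each continuation $f$ on the stack. With $f'$ realizing $f$, this frame is $f'\ \square\ ()$ in the ideal, and otherwise

$$\mathsf{match}\ \square\ \mathsf{with}\ \mathsf{None}\to\mathsf{None}\mid\mathsf{Some}\ a\to f'\ a\ ().$$

Client heaps are related pointwise. The prover's table and marks occupy separate locations. We match each transition by finitely many concrete steps, and by at least one.

*A reduction of the base language.* Realization preserves values and evaluation contexts. It commutes with substitution because the new forms are closed. The redex does not inspect a new form, and base values realize themselves. So the concrete term takes the same step, including when it calls $\mathsf{hash}$.

*An argument supplied to an operation.* This case holds by the definition of realization, except for the last argument $w$ of `auth`. There the ideal returns $|w|=|\langle w\rangle|$. In the other two implementations, Lemma 3.1 shows that `flat` returns $\operatorname{lab}(w)$ and realizations of the children. Then `mk` returns a realization of $\langle w\rangle$.

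*Bind and return.* Applying the closure for `bind` to $()$ installs a frame. Applying the closure for `return` passes its value to the innermost frame, or ends the computation if there is none.

*Reading $\langle v\rangle$.* The ideal passes on $|v|$. A node with a body holds $\operatorname{lab}(v)$ and realizations of the children, so `unflat` yields a realization of $v$ by Lemma 3.1. The prover's nodes all have bodies, and it marks $\langle v\rangle$. If the verifier's node is a stub, then the pair belongs to $\mathcal R$, and `None` propagates through all frames.

Determinism now gives the claims. ∎

## 4 Security

**Theorem 4.1 (Security).** *Fix a client, an input $t$, and any string $\pi$. When the verifier runs on $(\operatorname{dg}(t),\pi)$, at least one of the following holds.*

1. *The verifier rejects.*
2. *The ideal returns some $w$, and the verifier outputs $\operatorname{ser}(w)$.*
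3. *The ideal and the verifier both diverge.*
4. *While decoding, the verifier hashes a string $z\ne\operatorname{ser}(u)$ with $\mathsf{hash}(z)=\operatorname{dg}(u)$, for some subtree $u$ of $t$.*

In particular, collisions that arise while the client runs are harmless.

*Proof.* Suppose that (4) fails and that decoding yields a root $n_0$ with digest $\operatorname{dg}(t)$. We build a representation by descending from the pair $(n_0,t)$.

Consider a pair $(n,u)$ with equal digests, where $n$ has a body. The digest of $n$ was computed during decoding by hashing its label and its children's digests. Since (4) fails, that string is $\operatorname{ser}(u)$. Labels are prefix-free and digests have fixed length, so the labels agree and corresponding children have equal digests. Add those pairs and continue.

The pairs obtained form a representation containing $(n_0,t)$. Lemmas 3.1 and 3.2 give (1), (2), or (3). ∎

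## 5 Correctness

**Theorem 5.1 (Total correctness).** *For every hash function, client, and input $t$, either the ideal and the prover both diverge, or there are $w$ and $\pi$ such that:*

- *the ideal returns $w$;*
- *the prover returns $\pi$ and its realization of $w$;*
- *the verifier, on $(\operatorname{dg}(t),\pi)$, outputs $\operatorname{ser}(w)$.*

*Decoding $\pi$ takes $|O|$ hash calls. If the members of $O$ have $E$ children in total, counted with multiplicity, and $N=|O|+|F|$, then*

$$|\pi|\le\sum_{u\in O}|\operatorname{lab}(u)|+\lambda|F|+2(E+1)+(E+1-N)\lceil\log_2N\rceil .$$

*Proof.* By Lemmas 3.1 and 3.2, either both programs diverge or the machine halts with some $w$. In the second case the first two claims follow, because the prover's traversal is finite.

Decoding $\pi$ creates one node $n_u$ for each $u\in O\cup F$, and $n_u$ is a stub exactly when $u\in F$. By induction on height, $n_u$ has digest $\operatorname{dg}(u)$. Thus the root check succeeds and $\{(n_u,u)\}$ is a representation.

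No member of $F$ is read, since it would then belong to $O$. By Lemma 3.2, the verifier's computation returns a realization of $w$, and its serialization is $\operatorname{ser}(w)$.

Finally, there are at most $E+1$ records, each with a tag of at most two bits. Of these, $E+1-N$ are later visits. ∎

For Merkle retrieval, $\pi$ consists of the leaf, the sibling digests, and $O(1)$ bits per level. Up to these tags, this is the proof that [6] obtains by hand. Here the same saving applies to updates, batches, and every other client.

**The original implementation.** The unoptimized prover of [1, 6] emits $\operatorname{ser}(u)$ at every read. Its verifier represents a tree by its digest, and hashes and deserializes one proof item per read. Our method strengthens the theorems for this code too.

**Proposition 5.2.** *The original implementation satisfies Theorem 5.1 without the cost bounds. It satisfies Theorem 4.1 with (4) replaced by: the verifier hashes some $z\neq\operatorname{ser}(u)$ with $\mathsf{hash}(z)=\operatorname{dg}(u)$, for a tree $u$ that the machine reads.*

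*Proof.* We repeat Lemma 3.2 with other realizations. In the prover, $\langle w\rangle$ is realized by a realization of $w$ paired with $\operatorname{dg}(\langle w\rangle)$. Popping a continuation leaves behind a frame that prepends the proof items of the completed subcomputation. Read from the outside in, these frames hold the serializations of the trees read so far. So the final proof lists all reads in order.

In the verifier, $u$ is realized by $\operatorname{dg}(u)$, and the current term is applied to the remaining proof instead of $()$. At a read of $u$, a missing item or a wrong hash causes rejection. An item with the right hash is either a second preimage or equal to $\operatorname{ser}(u)$. In the latter case it deserializes to a realization of the contents of $u$. On the prover's proof this case always occurs. All other cases are unchanged. ∎

For a client without input, the verifier has itself hashed the serialization of every tree that is read. A second preimage is then a collision within its own run, so Proposition 5.2 implies both main theorems of [6].

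## 6 Limits of Manual Optimization

In this section $\mathsf{hash}$ is a uniformly random function $H$ from a large finite set of strings to $\{0,1\}^\lambda$. Algorithms are limited only in their number of queries.

Let $t$ be a binary Merkle tree of any fixed shape with $N$ nodes, whose leaves hold independent uniform $\lambda$-bit strings. The task is to retrieve a fixed nonempty set of leaves. Let $O$ consist of these leaves and their ancestors, and let $F$ consist of the other children of those ancestors. Let $k$ be $|F|$ plus the number of requested leaves. When $N=2^{o(\lambda)}$, Theorem 5.1 gives the obvious client a proof of $(1+o(1))\lambda k$ bits.

A *hand-written scheme* is a pair of deterministic oracle algorithms $P,V$ such that $V(\operatorname{dg}(t),P(t))$ always outputs the requested strings. An adversary *forges* if, given $t$, it finds a proof on which $V$ outputs other strings.

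**Theorem 6.1.** *Suppose that an honest execution of a hand-written scheme makes at most $Q$ queries and has a proof of at most $s$ bits, where $N,Q=2^{o(\lambda)}$. If no adversary with $Q+2N$ queries forges with probability above $1/(8N)$, then*

$$s\ge(1-o(1))\lambda k-\lambda-2 .$$

*Proof.* We first show that $V$ usually hashes every node of $O$. Fix $u\in O$ and a requested leaf $v$ at or below it. Obtain $t'$ by resampling the string at $v$, and let $u'$ be the node of $t'$ in the position of $u$.

Sample leaves and oracle answers lazily, in the following order. Evaluate $\operatorname{dg}(t)$ in postorder, run $P$ and $V$, and then evaluate the changed path of $t'$ from the bottom up. Let $G$ be the event that each of these at most $2N$ node serializations differs from all earlier queries. Until $G$ fails, each of them contains $\lambda$ bits that were sampled immediately before. Hence

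$$\Pr[\neg G]\le\eta:=2N(2N+Q)2^{-\lambda}.$$

Let $H'$ be $H$ with its values at $\operatorname{ser}(u)$ and $\operatorname{ser}(u')$ exchanged. On $G$, the exchange does not affect nodes strictly below $u$ or $u'$, so both strings can be computed from $(t,t',H')$. The map $(t,t',H)\mapsto(t,t',H')$ is therefore injective on $G$. Also, on $G$, the digest of $t'$ under $H'$ equals that of $t$ under $H$.

Consider an adversary with input $t'$ and oracle $H'$. It resamples $v$ to obtain $t$, computes the two strings, and runs $P(t)$ with their answers exchanged. Suppose that $G$ holds and the honest $V$ does not query $\operatorname{ser}(u)$. Then $V$ queries neither string, so it behaves identically under $H'$, and its output is wrong for $t'$.

The triples are uniformly distributed, so injectivity bounds the probability of this event by the forging probability. Thus $V$ queries the serializations of all nodes of $O$ with probability at least $1-N(1/(8N)+\eta)\ge3/4$.

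For $f\in F$, let $p_f$ be the conditional probability, given $H$, of the value that $\operatorname{dg}(f)$ actually takes. Its expectation is the probability that two independent fillings of this subtree have equal digests. The same lazy sampling bounds this by $5N^22^{-\lambda}$. By Markov's inequality, with probability at least $3/4$ every $p_f$ is at most $\beta=20N^32^{-\lambda}$.

Now consider the $k$-tuple formed by the digests of $F$ and the requested strings. Its entries are independent given $H$, so each tuple meeting these bounds has conditional probability at most $\beta^k$. When $V$ queries all of $O$, the tuple is determined by $H$, the root digest, the proof, and $k$ indices into the queries of $V$. Therefore

$$\tfrac12\le 2^{\lambda+s+1}(Q\beta)^k,$$

which gives $s\ge k(\lambda-\log_2(20N^3Q))-\lambda-2$. ∎

## 7 Limits of Arbitrary Schemes

We now drop all assumptions on the form of the digest. Let $H$ be a uniformly random function from a finite set to $\{\pm1\}$. An oracle with longer outputs is simulated one bit at a time.

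A *retrieval scheme* has a randomized prover that maps $x\in\{0,1\}^n$ to a digest $c$ and proofs $\pi_1,\dots,\pi_n$. It also has a deterministic verifier such that $V^H(c,i,\pi_i)=x_i$ always holds. We use four positive integer bounds:

- digests have at most $d$ bits;
- honest proofs have at most $s$ bits;
- an honest verification makes at most $q$ queries, which may be adaptive;
- the prover and all $n$ verifications together make at most $Q$ queries.

The scheme is *$\kappa$-secure* if every adversary with $2^\kappa$ queries, given a uniform $x$ and the prover's coins, finds $(i,\pi)$ with $V^H(c,i,\pi)=1-x_i$ with probability at most $2^{-\kappa}$. The digest is honestly generated, which only strengthens the lower bound.

**Theorem 7.1.** *There is an absolute constant $\gamma>0$ such that every $\kappa$-secure retrieval scheme with $\kappa\ge2$, $n\ge(dq\kappa)^{16}$, and $n,Q\le2^{\gamma\kappa}$ satisfies*

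$$s\ \ge\ \gamma\,\frac{\kappa\log n}{\log(dq\kappa)} .$$

For comparison, run our library on a balanced tree with $\lambda=4\kappa$, and reject overlong proofs. Theorem 4.1 and the birthday bound make this scheme $\kappa$-secure, and Theorem 5.1 gives $s=O(\kappa\log n)$. So in the range of Theorem 7.1, the library is within a factor $O(\log\kappa)$ of every scheme with $d,q\le\operatorname{poly}(\kappa)$.

The attack simulates further executions of the prover that have the same digest. To do so it must falsify some oracle answers. It succeeds if one simulated proof of a wrong bit avoids all the falsified answers. If proofs are short, a simulated proof imitates the widely shared queries of the real execution with small but sufficient probability. The difficulty is that conditioning on this rare event could move the falsified answers onto that very proof. Lemma 7.2 rules this out by showing that their positions depend very little on the real execution.

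We take $\gamma$ small, which forces $\kappa$ to be large. All $o(1)$ terms are uniform as $\kappa\to\infty$. Information is measured in nats. Besides the chain rule and Pinsker's inequality, we use the following consequence of data processing:

$$\mathsf P'(E)\le\frac{\operatorname{KL}(\mathsf P'\|\mathsf P)+1}{\ln(1/\mathsf P(E))}. \tag{1}$$

### 7.1 Resampled Runs

A *run* $\omega$ consists of the uniform string $X=(x,\text{coins})$ together with the queries and answers of the prover and of all $n$ verifications. We write $z\in\omega$ if $z$ is one of these queries.

Let $a$ be a function of the run with entropy at most $S$, where $S\ge1$. A *copy given $a$* is a run on the same oracle whose $X$ is drawn from its conditional law given $(a,H)$. Let $\omega$ be the real run, and let $\omega_1,\omega_2,\dots$ be independent copies given $a$. All these runs are exchangeable. Put

$$p_z=\Pr[z\in\omega\mid a,H].$$

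Reveal $\omega_1,\omega_2,\dots$ in order, showing for each run first its $X$ and then its answers one by one. Let $\operatorname{new}(r)$ be the set of queries that first occur in $\omega_r$. For $z\in\operatorname{new}(r)$, define

$$\delta_z=\mathbb E[H(z)\mid\text{past}],\qquad \delta^\omega_z=\mathbb E[H(z)\mid\text{past},\omega],$$

where "past" is everything revealed before that answer. Let

$$A_r=\mathbb E\sum_{z\in\operatorname{new}(r)}\delta_z^2,\qquad \Delta_r=\mathbb E\sum_{z\in\operatorname{new}(r)\setminus\omega}(\delta_z^\omega-\delta_z)^2 .$$

Call $z\in\operatorname{new}(r)$ *exceptional* if $(r-1)p_z>\kappa$. Every other $z\in\operatorname{new}(r)$ has $p_z\le2\kappa/r$. Set $R_0=\lceil2^{\kappa/2}\rceil$.

**Lemma 7.2.**

1. *For every $M$, $\sum_{r\le M}A_r\le2MS$.*
2. *The expected number of exceptional queries in the first $4R_0$ copies is $o(1)$.*
3. $\mathbb E\sum_{r\le2R_0}\sum_{z\in\operatorname{new}(r)}p_z\delta_z^2=O(\kappa^2S)$.
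4. $\sum_{r\le2R_0}\Delta_r=O(\kappa^4S)$.

The last bound is the important one. It is polynomial although the sum ranges over exponentially many copies.

*Proof.* **(1)** In the *independent model*, the strings $X_1,X_2,\dots$ and the common oracle $H$ are independent and uniform. The true law of $(X_1,\dots,X_M,H)$ has density $\Pr[a\mid H]^{-(M-1)}$ relative to this model on its support. Its divergence from the model is therefore at most $MS$.

Let $D_r$ be the expected divergence between the true and the independent law of $\omega_r$ given $\omega_1,\dots,\omega_{r-1}$. New answers are uniform in the independent model. Data processing, the chain rule, and Pinsker's inequality give

$$\sum_{r\le M}D_r\le MS,\qquad A_r\le2D_r .$$

**(2)** Given $(a,H)$, the query $z$ lies in $\operatorname{new}(r)$ with probability $p_z(1-p_z)^{r-1}$. Since $\sum_zp_z\le Q$, the expected number in question is at most $4R_0Qe^{-\kappa}=o(1)$.

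**(3)** By (2), the sum is at most $o(1)+\sum_r2\kappa A_r/r$. By (1), each of the $O(\kappa)$ dyadic ranges of $r$ contributes $O(\kappa S)$.

**(4)** Choose $M\in[2R_0,4R_0)$ with $D_{M+1}\le2S$, and let $W=(\omega_1,\dots,\omega_M)$. We compute the mutual information $\mathbf I(\omega;W)$ in two ways.

First reveal $\omega$ after $W$. In the independent model, knowing $W$ multiplies the probability of a consistent $\omega$ by $2^{|\omega\cap W|}$. By exchangeability,

$$\mathbf I(\omega;W)=D_{M+1}+\ln2\cdot\mathbb E|\omega\cap W| .$$

Next reveal $W$ after $\omega$. In the chain rule, drop the nonnegative terms for the strings $X_r$, and apply Pinsker's inequality to the answers outside $\omega$. This gives

$$\mathbf I(\omega;W)\ge\frac12\sum_{r\le M}\Delta_r+\mathbb E\sum_{z\in\omega\cap W}\ln\frac2{1+\delta_zH(z)} .$$

We have $\ln(1+y)\le y$, and $\omega$ is independent of $W$ given $(a,H)$. Therefore

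$$\frac12\sum_{r\le M}\Delta_r\le2S+\mathbb E\sum_{z\in W}p_z\delta_zH(z). \tag{2}$$

It remains to show that each dyadic range $\rho\le r<2\rho$, cut off at $M$, contributes $O(\kappa^3S)$ to the last sum. Taking absolute values would lose a power of $Q$, so we interpolate instead. Summing over the new queries of the range, define

$$G(j)=\mathbb E\sum_z\delta_zH(z)(1-p_z)^j .$$

The contribution to be bounded is $G(0)-G(1)$.

The factor $(1-p_z)^j$ is the probability that $j$ additional copies all miss $z$. Reveal those copies first, and let $\delta_z^{(j)}$ be the resulting conditional expectation of $H(z)$. Then $G(j)=\mathbb E\sum\delta_z\delta_z^{(j)}$, where the sum is over the queries that the additional copies miss. By exchangeability and (1),

$$|G(j)|\le\frac12\sum_{\rho\le r<2\rho}(A_r+A_{r+j})\le5\rho S\qquad(0\le j\le\rho). \tag{3}$$

This suffices when $\rho<8\kappa^3$.

Otherwise let $h=\lfloor\rho/(8\kappa^3)\rfloor$. Let $L_l$ be the Lagrange weights for evaluation at $1$ from the nodes $l^2h$, for $0\le l\le\kappa$. The weights sum to $1$, and for $l\ge1$,

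$$|L_l|\le\frac1{l^2h}\prod_{\substack{1\le i\le\kappa\\ i\ne l}}\frac{i^2}{|i^2-l^2|}=\frac1{l^2h}\cdot\frac{2(\kappa!)^2}{(\kappa-l)!\,(\kappa+l)!}\le\frac2{l^2h}.$$

If $z$ is not exceptional, the derivative of order $\kappa+1$ of $y\mapsto(1-p_z)^y$ is at most $(4\kappa/\rho)^{\kappa+1}$ in absolute value for $y\ge0$. Every node is within $\rho/(8\kappa)$ of $1$. So the interpolation error for this function is at most $2^{-\kappa}$. If $z$ is exceptional, the error is $O(1)$.

There are at most $4R_0Q$ queries, so by (2) of the lemma the total expected error is $o(1)$. With inequality (3) we obtain

$$|G(0)-G(1)|\le\sum_{l\ge1}|L_l|\,|G(0)-G(l^2h)|+o(1)=O(\rho S/h)=O(\kappa^3S).$$

Summing over the $O(\kappa)$ ranges in inequality (2) proves the claim. ∎

### 7.2 The Attack

*Proof of Theorem 7.1.* We may assume $s\le\kappa^2$, since otherwise the bound holds. Let

$$K=(dq\kappa)^8,\qquad k=\left\lfloor\frac{\log n}{\log K}\right\rfloor-1\ \ge\ \frac{\log n}{3\log K}.$$

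Throughout, $i$ is a uniform index. Write $V_i(\omega)$ for the set of queries of the $i$th verification in $\omega$.

**Choosing a scale.** Draw independent uniform indices $i_1,i_2,\dots$, and let $T_j$ consist of $c$ and the proofs for the first $K^j$ of them. Conditionally on these indices, the chain rule gives

$$\sum_{0\le j<k}\mathbf I(\pi_i;T_{j+1}\mid T_j,H,i)\le s+1 .$$

Fix a $j$ whose term is at most $(s+1)/k$ on average over the indices. Put $a=T_j$ and $b=T_{j+1}$. Let $N(b)$ be the set of queries made in verifying the proofs in $b$. It is determined by $(b,H)$ and contained in the run.

Let $\theta=\kappa/K^{j+1}$. Call a query *popular* in a run if more than a $\theta$ fraction of the $n$ verifications make it. The probability that some popular query is outside $N(b)$ is at most $Qe^{-\kappa}$. By Markov's inequality we can fix the sampled indices so that this probability is $o(1)$ and

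$$\iota:=\mathbf I(\pi_i;b\mid a,H,i)\le3(s+1)/k .$$

It follows that if $\omega'$ is distributed as an honest run, $B$ is any random set, and $i$ is independent of both, then

$$\Pr\big[V_i(\omega')\cap B\not\subseteq N(b(\omega'))\big]\le\theta\,\mathbb E|B\cap\omega'|+o(1). \tag{4}$$

The entropy of $a$ is at most $S=(K^j+1)(d+s+1)$, and that of $b$ is at most $KS$. Our choice of $K$ and $k$ ensures

$$KS=o(n),\qquad\theta q^2\kappa^4S=o(1). \tag{5}$$

We will show that $\iota\le\kappa/100$ contradicts security. This gives $s+1>k\kappa/300$, which proves the theorem for small enough $\gamma$. So assume $\iota\le\kappa/100$.

Apply Lemma 7.2 to $a$. By averaging, there is an $R\in(R_0,2R_0]$ with

$$A_R=O(S),\qquad\Delta_R=O(\kappa^4S/R_0). \tag{6}$$

Let $\mathsf P$ be the law of $(H,i,\omega,\omega_1,\dots,\omega_R)$, with $i$ independent of the rest.

**The adversary.** The adversary computes the real run $\omega$. It then samples $\omega_1,\dots,\omega_R$ step by step from their conditional law given $\omega$. When it needs the answer to a new query $z\notin\omega$, it asks the real oracle and receives a uniform sign $y$. It keeps $y$ with probability $\min(1,1+\delta^\omega_zy)$ and otherwise uses $-y$. Finally it outputs a uniform $i$ and the $i$th proof of $\omega_R$. It makes at most $(R+1)Q\le2^\kappa$ queries.

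Each simulated answer has mean $\delta_z^\omega$, as required, so the simulated runs have their law under $\mathsf P$. Later choices depend only on the simulated answers. Hence, given all the simulated runs, the answer at $z$ agrees with the real oracle with probability at least $1/(1+|\delta_z^\omega|)\ge1-|\delta_z^\omega|$.

Let $\mathcal G$ be the event that both of the following hold:

- the runs $\omega$ and $\omega_R$ disagree on $x_i$;
- every $z\in V_i(\omega_R)\setminus\omega$ has $|\delta_z^\omega|\le1/(2q)$.

This event depends only on $i$ and the runs. Given $\mathcal G$, all answers in $V_i(\omega_R)$ are real with probability at least $1/2$. The two runs have the same digest, because $c$ is part of $a$. So the adversary forges with probability at least $\mathsf P(\mathcal G)/2$.

**A law under which $\mathcal G$ is likely.** Define $\mathsf P'$ as follows. Draw $(H,i,\omega,\omega_1,\dots,\omega_{R-1})$ as under $\mathsf P$. Draw a copy $\omega'$ of $\omega$ given $b$. Then draw $\omega_R$ as a copy given $a$, conditioned on having the same $i$th proof as $\omega'$.

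The density of $\mathsf P'$ relative to $\mathsf P$ is $\Pr[\pi_i\mid b,H,i]/\Pr[\pi_i\mid a,H,i]$, evaluated at the proof in $\omega_R$. Thus

$$\operatorname{KL}(\mathsf P'\|\mathsf P)=\iota .$$

If we forget $\omega$, then $\omega'$ is simply another independent copy given $a$. Hence $(H,i,\omega_1,\dots,\omega_R)$ has the same law under $\mathsf P'$ as under $\mathsf P$.

Under $\mathsf P'$, the runs $\omega_R$ and $\omega'$ have the same $x_i$ and the same set $V_i$. Since $b$ has entropy $o(n)$, Pinsker's inequality shows that the mean squared bias of $x_i$ given $(b,H,i)$ is $o(1)$. So the first condition of $\mathcal G$ holds with probability $1/2-o(1)$.

Call $z$ *biased* if $|\delta_z|>1/(4q)$. Call it *shifted* if $z\notin\omega$ and $|\delta_z^\omega-\delta_z|>1/(4q)$. The second condition of $\mathcal G$ fails only if $V_i(\omega_R)\setminus\omega$ contains a biased or shifted query. There are three cases.

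*Case 1: the query is new in an earlier copy.* Let $B$ be the set of biased or shifted queries of $\omega_1,\dots,\omega_{R-1}$. Being biased does not depend on $\omega$, so a biased query $z$ lies in $\omega'$ with conditional probability $p_z$. Shifted queries we simply count. Parts (3) and (4) of Lemma 7.2 give

$$\mathbb E|B\cap\omega'|=O(q^2\kappa^4S).$$

By (4) and (5), with probability $1-o(1)$ we have $V_i(\omega')\cap B\subseteq N(b)\subseteq\omega$. This case therefore has $\mathsf P'$-probability $o(1)$.

*Case 2: the query is shifted and new in $\omega_R$.* Under $\mathsf P$, such a query exists with probability at most $16q^2\Delta_R$. This is at most $e^{-\kappa/4}$ by (6), because $q,S\le n\le2^{\gamma\kappa}$. By (1), the probability under $\mathsf P'$ is at most $4(\iota+1)/\kappa\le0.04+o(1)$.

*Case 3: the query is biased and new in $\omega_R$.* Whether $V_i(\omega_R)$ contains such a query does not depend on $\omega$, so we may compute under $\mathsf P$. The expected number of biased queries in $\operatorname{new}(R)$ is at most $16q^2A_R$. By (4), (5), (6), and Lemma 7.2(2), except with probability $o(1)$ any such query $z\in V_i(\omega_R)$ satisfies

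$$z\in N(b(\omega_R))\quad\text{and}\quad p_z\le\kappa/R_0 .$$

If the $i$th proof were independent of $b$ given $(a,H,i)$, its verification would make such a query with probability at most $Q\kappa/R_0\le e^{-\kappa/4}$. The true law has divergence $\iota$ from that independent law. By (1), this case has probability at most $0.04+o(1)$.

**Conclusion of the proof.** Combining the three cases,

$$\mathsf P'(\mathcal G)\ge\tfrac12-0.08-o(1)\ge\tfrac13 .$$

One more use of (1) gives $\mathsf P(\mathcal G)\ge e^{-3(\iota+1)}$. The adversary therefore forges with probability at least $\frac12e^{-0.03\kappa-3}>2^{-\kappa}$, which contradicts security. ∎

## 8 Related Work

**Verification of authenticated data structures.** The closest work is that of Gregersen et al. [6], whose language and ideal semantics we use along with Atkey's interface [1]. Their logical relations also justify linking with code that is not syntactically well typed, which our simulation does not address. Brun and Traytel [3] mechanized and repaired the metatheory of Miller et al.'s unoptimized calculus [14]. Our treatment of abstract values follows the syntactic approach to type abstraction of Grossman, Morrisett, and Zdancewic [7].

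**Pruned proofs.** Irmin [10] records the part of a tree that a function uses and replays the function on a partial tree. The reuse-buffering and suspended-disbelief optimizations of [14] pursue the same two savings as our proof format. We claim neither pruning nor hash-consing as new. Our contribution here is the pair of theorems for all well-typed clients, including correctness in the presence of both sharing and collisions.

**Lower bounds.** Tamassia and Triandopoulos [18] prove logarithmic bounds for authentication by hashing along a directed acyclic graph. Christ et al. [4] bound the number of oracle *queries* made by the verifier of a vector commitment, whereas Theorem 7.1 bounds the *length* of proofs. Haitner, Nukrai, and Yogev [8] bound the length of random-oracle arguments with non-adaptive verifiers and salted soundness, assuming the randomized exponential-time hypothesis.

Several of our tools have precedents. Sampling a party's view conditionally and controlling shared queries goes back to Impagliazzo and Rudich [9] and to Barak and Mahmoody [2]. Naor and Rothblum [15] use learning and resampling against memory checkers. The choice of scale in §7.2 is the conditioning argument familiar from correlation rounding [17], and the interpolation in Lemma 7.2 is a discrete form of Markov's inequality for polynomials [12]. The counting in §6 is a compression argument in the style of Gennaro and Trevisan [5]. The way our adversary adjusts oracle answers is the standard maximal coupling [11].

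## 9 Conclusion

Authentikit admits an implementation that is secure and totally correct for every well-typed client, and whose proofs contain only the labels that the client read, the digests on their boundary, and a small amount of structure. For batch retrieval, these proofs match hand-written ones up to lower-order terms. For retrieval from large arrays, they are within a factor $O(\log\kappa)$ of every perfectly correct random-oracle scheme with an efficient deterministic verifier.

The lower bounds concern retrieval. They do not make every client optimal, since a client may read nodes that it does not need. The main question left open is whether Theorem 7.1 can be improved to $\Omega(\kappa\log n)$ in the same generality.
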